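# Long-time Dynamics of the Patlak–Keller–Segel Equation up to the Chandrasekhar Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsieh and Yu showed that, for a global solution of the planar Patlak–Keller–Segel equation, subcritical mass, decay at the rate $t^{-1}$ and asymptotic self-similarity are equivalent. Their theorem for $n\ge3$ concerns solutions of finite mass that become small. We extend the planar equivalence to every dimension, allowing infinite mass and assuming no symmetry. Smallness is replaced by the explicit condition that, at some time, the solution is no more concentrated than the Chandrasekhar solution $u_C=2(n-2)|x|^{-2}$. If the datum behaves like $\Theta u_C$ at infinity, then decay and self-similarity hold exactly when $\Theta<1$, or $\Theta=1$ and $n\le9$. For $\Theta<1$ the concentration condition is necessary for the stated convergence. For small $\Theta$ it holds for every global solution. When $n\ge15$ we also treat arbitrary anisotropic tails below the threshold.

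## 1. Introduction

We study non-negative solutions of
$$\partial_tu=\Delta u-\nabla\cdot(u\nabla v),\qquad \nabla v=\nabla E_n*u\qquad\text{on }\mathbb R^n\times(0,\infty),\tag{1.1}$$
where $E_n$ is the fundamental solution of $-\Delta$. The equation models chemotactic and gravitational aggregation. It is invariant under $u_\lambda(x,t)=\lambda^2u(\lambda x,\lambda^2t)$. For $n\ge3$ it has the singular steady state $u_C=2(n-2)|x|^{-2}$.

### 1.1 Existing research works

For $n=2$, Hsieh and Yu [11, Theorem 1.1] prove that three properties of a global solution of mass $M$ are equivalent: $M<8\pi$, the bound $\limsup t\|u(t)\|_\infty<\infty$, and convergence to the self-similar solution of mass $M$. See also Nagai [14], and Buseghin–Collot [5] for $M=8\pi$. For $n\ge3$ and finite mass, [11, Theorem 1.2] shows that smallness in $\dot F^{-2}_{\infty,2}$ at some time, decay at the rate $t^{-1}$, decay at the rate $t^{-n/2}$, and convergence to the heat kernel are equivalent.

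For $n\ge3$, nontrivial self-similar solutions have infinite mass. Their role for small data is described by Biler [1] and Karch [12]. Results at the level of $u_C$ concern radial solutions. Biler–Karch–Pilarczyk [2] prove global existence below $u_C$, and Biler–Karch–Wakui [3] construct self-similar solutions with datum $\Theta u_C$ for $\Theta<1$. Naito [15] shows that the constant in [2] is optimal exactly when $n\ge10$. Radial solutions asymptotic to $u_C$ are studied in [6, 16].

### 1.2 Main results

From now on $n\ge3$, and $[0,T_u)$ is the maximal existence interval of $u$. Put $\sigma_n=|\mathbb S^{n-1}|$ and
$$\mathcal C_f(r)=\sup_{|E|=|B_r|}\frac1{2\sigma_nr^{n-2}}\int_E|f|,\qquad [f]=\sup_{r>0}\mathcal C_f(r),\qquad [f]_\infty=\limsup_{r\to\infty}\mathcal C_f(r).$$
Then $[\,\cdot\,]$ is a norm on $L^{n/2,\infty}$, and $\mathcal C_{u_C}\equiv1$.

We say that $u_0$ has *tail* $\Theta$ if $[u_0-\Theta u_C]_\infty=0$. This holds, for example, if $u_0=\Theta u_C+o(|x|^{-2})+w$ near infinity with $w\in L^{n/2}$. Data of finite mass have tail $0$. Set
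$$I_n=[0,1]\quad\text{if }3\le n\le9,\qquad I_n=[0,1)\quad\text{if }n\ge10.$$
For $\Theta\in I_n$, Lemma 2.1 gives a smooth radial solution $U_\Theta=t^{-1}G_\Theta(x/\sqrt t)$ with datum $\Theta u_C$.

**Theorem 1.1.** *Let $u_0\ge0$ be bounded with tail $\Theta$, and suppose that*
$$[u(T)]\le1\quad\text{for some }T\in[0,T_u).\tag{H}$$
*Then the following are equivalent.*

1. *$\Theta\in I_n$.*
2. *$T_u=\infty$ and $\limsup_{t\to\infty}t\|u(t)\|_\infty<\infty$.*
3. *$T_u=\infty$, $\Theta\in I_n$, and $\lim_{t\to\infty}t^{1-\frac n{2p}}\|u(t)-U_\Theta(t)\|_p=0$ for all $n/2<p\le\infty$.*

*If $\Theta<1$, then Statement 3 conversely implies* (H). *There is also $\Theta_0=\Theta_0(n)>0$ such that* (H) *holds for every global solution with $\Theta\le\Theta_0$.*

The next result allows oscillating and anisotropic tails.

**Theorem 1.2.** *Let $u_0\ge0$ be bounded with $[u_0]<1$, so that $T_u=\infty$. Put $u_{0,\lambda}=\lambda^2u_0(\lambda\,\cdot)$.*

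1. *For $\Theta\in I_n$, $tu(\sqrt t\,\cdot,t)\to G_\Theta$ locally uniformly as $t\to\infty$ if and only if $u_{0,\lambda}\to\Theta u_C$ in $\mathcal D'$ as $\lambda\to\infty$.*
2. *If $n\ge15$, then $tu(\sqrt t\,\cdot,t)$ has a locally uniform limit if and only if $u_{0,\lambda}$ has a limit in $\mathcal D'$. Each limit determines the other.*

The last assertion of Theorem 1.1 comes from the following dichotomy, which restricts the datum only at large scales.

**Theorem 1.3.** *There is $\epsilon_0(n)>0$ with the following property. Let $u_0\ge0$ be bounded, let $a>0$, and suppose that $s\|e^{s\Delta}u_0\|_\infty\le\epsilon\le\epsilon_0$ for all $s\ge a$. Then either $T_u\le2a$, or $T_u=\infty$ and*
$$\|u(t)\|_\infty\le\frac{16\epsilon}{t-2a}\qquad\text{for all }t>2a.$$

For finite mass $M$ we may take $a=C_nM^{2/(n-2)}$. Hence the four statements of [11, Theorem 1.2] are all equivalent to $T_u=\infty$. Souplet [17] proved results of this type for the semilinear heat equation.

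Theorem 1.1 shows that the threshold $1$ is optimal for $n\ge10$. We do not treat concentrations above $1$ when $n\le9$, or anisotropic limits when $n\le14$. The constant $\Theta_0$ is not explicit.

### 1.3 Methodology and structure of the article

Sect. 2 bounds the concentration of $u$ by that of $U_\Theta$. Symmetrization for chemotaxis is known from Díaz–Nagai–Rakotoson [8], and Kim–Yao [13] use a time-discrete argument. We include a proof that allows infinite mass.

Sect. 3 identifies the limits of $u_\lambda$. In the plane, a rearrangement bound can be paired with an exact formula for the second moment. This idea is due to Gallagher–Gallay–Lions [10]; see also [14]. For $n\ge3$ that formula does not close. We use instead test functions for which the nonlinearity is convex in $\nabla v$. The profile $G_\Theta$ provides an explicit one, whose convexity follows from the fact that the profile lies below $u_C$ in mass.

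Sect. 4 proves Theorem 1.3 using the Gaussian density of [11]. The basic inequality (4.2) is a non-radial counterpart of the one used by Biler–Zienkiewicz [4]. It is also a parabolic relative of the monotonicity formula for $-\Delta v=e^v$ in [7]. Small-energy regularity for that elliptic equation is proved in [9].

### 1.4 Notations

We write $\Gamma_s$ for the heat kernel, $E^*$ for the centred ball of measure $|E|$, and $f^*$ for the symmetric decreasing rearrangement. For radial $g$, the relation $f\prec g$ means that $\int_Ef\le\int_{E^*}g$ for all $E$ of finite measure. We put $\langle x\rangle=(1+|x|^2)^{1/2}$.

The norm $\|f\|_*=\sup_{s>0}s\|e^{s\Delta}|f|\|_\infty$ is equivalent to the critical Morrey norm. Since $se^{s\Delta}u_C(0)=1$, the Hardy–Littlewood inequality gives
$$\|f\|_*\le[f],\qquad\limsup_{s\to\infty}s\|e^{s\Delta}|f|\|_\infty\le[f]_\infty.\tag{1.2}$$
From $\nabla E_n=\int_0^\infty\nabla\Gamma_s\,ds$ we get
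$$\|\nabla E_n*f\|_\infty\lesssim\|f\|_*^{1/2}\|f\|_\infty^{1/2}.\tag{1.3}$$
The usual contraction argument for the Duhamel formula therefore applies in the norm $\|\cdot\|_\infty+\|\cdot\|_*$; compare [2, Proposition 3.1]. It gives a unique maximal mild solution, which depends continuously on the datum and continues as long as this norm is bounded. The solution is non-negative. All derivatives of $u$ and $\nabla v$ are bounded on compact subintervals of $(0,T_u)$.

Finally, we use the identity
$$u\nabla v=-\operatorname{div}\big(\nabla v\otimes\nabla v-\tfrac12|\nabla v|^2\,\mathrm{Id}\big).\tag{1.4}$$

## 2. Temporal decay estimate below the threshold

For a radial solution, $\theta(r,t)=\sigma_n^{-1}r^{2-n}\int_{B_r}u$ satisfies $\nabla v=-\theta x/r^2$ and
$$\theta_t=\theta_{rr}+\frac{n-3+\theta}r\theta_r-(n-2)\frac{\theta(2-\theta)}{r^2}.\tag{2.1}$$
Self-similar solutions $\theta(r/\sqrt t)$ correspond to solutions of
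$$\theta''+\Big(\frac{n-3+\theta}r+\frac r2\Big)\theta'=(n-2)\frac{\theta(2-\theta)}{r^2}.\tag{2.2}$$
Existence for $\Theta<1$ is known [3]. We also need the following properties.

**Lemma 2.1.** *For $0<\Theta\in I_n$, equation (2.2) has a solution $\theta_\Theta$ such that $W=\theta_\Theta/r^2$ is smooth and even, and*
$$0<\theta_\Theta<2\Theta=\theta_\Theta(\infty),\qquad 0<\theta_\Theta'\lesssim_\Theta r^{-3},\qquad W'<0\quad\text{for }r>0.$$
*With $\theta_0=0$, the map $\Theta\mapsto\theta_\Theta$ is right-continuous for locally uniform convergence. If $n\le9$, it is continuous at $1$.*

**Proof.** The equation for $W$ is
$$W''+\Big(\frac{n+1}r+\frac r2+rW\Big)W'+W+nW^2=0.$$
Solve it with $W(0)=\alpha>0$ and $W'(0)=0$. Up to and including the first point where $\theta=2$, integrating factors give $W'<0$ and
$$0<\theta'(r)\le(n-2)\int_0^re^{(s^2-r^2)/4}\min\{2\alpha,s^{-2}\}\,ds\le Cr^{-3},$$
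with $C$ locally uniform in $\alpha$. Hence $L(\alpha)=\min\{2,\sup\theta\}$ is continuous on $[0,\infty)$, with $L(0)=0$.

As $\alpha\to\infty$, $\theta(r/\sqrt\alpha)$ converges locally to a nonzero steady solution of (2.1). In the variable $\log r$ this solution satisfies
$$\ddot\theta+(n-4+\theta)\dot\theta=(n-2)\theta(2-\theta).$$
It increases while it is below $2$, and integrating the equation excludes a limit in $(0,2)$. So $L(\alpha)\to2$. The characteristic equation at $\theta=2$ is $\mu^2+(n-2)\mu+2(n-2)=0$, whose roots are non-real for $n\le9$. In that case the steady solution crosses $2$, and $L(\alpha)=2$ for large $\alpha$.

For $\Theta<1$ choose $\alpha(\Theta)=\inf\{\alpha:L(\alpha)>2\Theta\}$, which is right-continuous. For $n\le9$ set $\alpha(1)=\alpha(1-)<\infty$. The corresponding $\theta$ is at most $2$ and strictly increasing, so it stays below $2$. ∎

We set $G_\Theta=\theta_\Theta'/r+(n-2)\theta_\Theta/r^2$. Then $|x|^2G_\Theta\to2(n-2)\Theta$, and $U_\Theta$ is a mild solution with datum $\Theta u_C$.

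**Lemma 2.2.** *Let $u,\hat u$ be solutions with bounded data, and let $\hat u$ be radial. If $u_0\prec\hat u_0$, then $u(t)\prec\hat u(t)$ while both exist.*

**Proof.** Let $\eta(t)\ge0$ be the least constant with $u(t)\prec\hat u(t)+\eta(t)$. Riesz's inequality gives
$$\int_Ee^{h\Delta}f\le\int f^*e^{h\Delta}\mathbf 1_{E^*},$$
and $e^{h\Delta}\mathbf 1_{E^*}$ is radially decreasing. So $e^{h\Delta}$ preserves $\prec$. Since both solutions differ from the heat flows of their data by $O(\sqrt t)$, we get $\eta(0+)=0$.

For $t>0$ and small $h$, let $\Psi=\mathrm{id}+h\nabla v(t)$, and define $\hat\Psi$ likewise. Uniformly on compact time intervals,
$$u(t+h)=e^{h\Delta}\Psi_\#u(t)+O(h^2),\qquad\det D\Psi=1-hu+O(h^2).$$
Given $E$, put $F=\Psi^{-1}E$, $B=\hat\Psi^{-1}E^*$ and $\delta=\int_Fu-\int_B\hat u$. Then $B$ is a centred ball, and $|F|-|B|=h\delta+O(h^2|E|)$. Moreover,
$$\delta\le\eta(t)|F|+\|\hat u\|_\infty(|F|-|B|)_+.$$
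Consequently $\eta(t+h)\le(1+Ch)\eta(t)+O(h^2)$, where $C$ depends only on the supremum norms. Iterating and letting $h\to0$ gives $\eta(t)\le e^{Ct}\eta(t_0)$. Now let $t_0\to0$. ∎

**Proposition 2.3.** *If $u_0$ is bounded and $[u_0]\le\Theta\in I_n$, then $T_u=\infty$ and $u(t)\prec U_\Theta(t)$. In particular, $[u(t)]\le\Theta$ and $t\|u(t)\|_\infty\le G_\Theta(0)$.*

**Proof.** Let $\Theta<\Theta'<1$. For small $\tau>0$,
$$2\mathcal C_{u_0}(r)\le\min\{2\Theta,r^2\|u_0\|_\infty/n\}\le\theta_{\Theta'}(r/\sqrt\tau).$$
Lemma 2.2 gives $u(t)\prec U_{\Theta'}(t+\tau)$. Let $\tau\to0$ and $\Theta'\downarrow\Theta$. If $\Theta=1$, apply this to the data $\kappa u_0$ and let $\kappa\uparrow1$. The resulting bounds and (1.2) prevent blow-up. ∎

**Proposition 2.4.** *Let $u_0$ be bounded with $[u_0]\le1$. Then $[u(t)]\le1$ on $[0,T_u)$. If in addition $\mathcal C_{u_0}(r)\le b<1$ for $r\ge R$, then $T_u=\infty$ and*
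$$\mathcal C_{u(t)}(r)\le b+(R/r)^{1/3},\qquad\limsup_{t\to\infty}[u(t)]\le b.\tag{2.3}$$

**Proof.** Let $\hat u$ have datum $u_0^*$, and let $\theta$ be the associated solution of (2.1). On compact time intervals $\theta$ is bounded and $\theta\le Cr^2$. We may therefore use the maximum principle on $r\ge r_0$ with $r_0$ small, where the coefficients are bounded. It gives $\theta\le2$, strictly for $t>0$. Lemma 2.2, restarted at later times, proves the first claim.

On $r\ge R$ let $\bar\theta=2b+(2-2b)(R/r)^{1/3}$. This is a supersolution of (2.1), because
$$\tfrac13(\bar\theta-2b)\big(\tfrac{13}3-n-\bar\theta\big)\le(n-2)\bar\theta(2-\bar\theta).$$
Indeed, the left side is non-positive when $\bar\theta\ge3/2$, and at most $4\bar\theta/9$ otherwise. Hence $\theta\le\bar\theta$ on $r\ge R$.

It follows that $\sup_r\theta(r,t_1)<2$ for small $t_1>0$. By Lemma 2.2, $[u(t_1)]<1$ and $[\hat u(t_1)]<1$. Proposition 2.3 shows that both solutions are global and that $\theta\le Cr^2/(t-t_1)$. Together with $\theta\le\bar\theta$, this proves (2.3). ∎

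The last estimate of this section requires no bound by $u_C$.

**Lemma 2.5.** *If $u_0$ is bounded and $[u_0]<\infty$, then*
$$\big(1-2ntr^{-2}\mathcal C_{u_0}(r)\big)\,\mathcal C_{u(t)}(r)\le\mathcal C_{u_0}(r).$$
*In particular, $[u(t)]$ is locally bounded on $[0,T_u)$, and $[u(t)]_\infty\le[u_0]_\infty$.*

**Proof.** The bounded function $w=(1-kt)u-k$ solves $w_t=\Delta w-\nabla\cdot(w\nabla v)$. This linear equation preserves order and mass. Hence $\int w(t)_+\le\int(u_0-k)_+$. For $|E|=|B_r|$, choose $k=u_0^*(r)\le2nr^{-2}\mathcal C_{u_0}(r)$. We obtain $(1-kt)\int_Eu(t)\le\int_{B_r}u_0^*$. ∎

## 3. Long-time stability

### 3.1 Limiting flows

Call a non-negative mild solution on $(0,\infty)$, with datum in $L^{n/2,\infty}$, *admissible* if
$$\sup_{t>0}[u(t)]\le1,\qquad\sup_{t>0}t\|u(t)\|_\infty<\infty.$$

Suppose that $u$ has a bounded datum with $[u_0]<\infty$, satisfies (H), is global, and has $t\|u(t)\|_\infty$ bounded. By Proposition 2.4, Lemma 2.5 and (1.3),
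$$[u_\lambda(t)]+t\|u_\lambda(t)\|_\infty+\sqrt t\,\|\nabla v_\lambda(t)\|_\infty\le C.$$
Every sequence $\lambda\to\infty$ therefore has a subsequence along which $u_{0,\lambda}\to f$ in $\mathcal D'$ and $u_\lambda\to\tilde u$ locally smoothly.

The Morrey bound controls the far field, so $\nabla v_\lambda\to\nabla E_n*\tilde u$ locally uniformly. The Duhamel integrands are dominated by $Ct^{-1}(t-s)^{-1/2}s^{-1/2}$. Thus $\tilde u$ is admissible with datum $f$. Its Duhamel term is $O(\sqrt t)$ when paired with a test function, so $\tilde u(t)\to f$ in $\mathcal D'$ as $t\to0$.

For two solutions $u_1,u_2$, write
$$z=u_1-u_2,\qquad\nabla\psi=\nabla E_n*z,\qquad F=u_1\nabla v_1-u_2\nabla v_2=z\nabla v_1+u_2\nabla\psi.$$

**Lemma 3.1.** *Suppose that $u_1,u_2$ have the same datum, and that $[u_i(t)]+t\|u_i(t)\|_\infty$ is bounded. Then*
$$\|z(t)\|_p\le C_pt^{\frac n{2p}-1}\quad(1<p\le\infty),\qquad\|F(t)\|_p\le C_pt^{\frac n{2p}-\frac32}\quad(1\le p\le\infty).$$

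**Proof.** Interpolation gives the first bound, also for $u_1$ and $u_2$, when $1/p<2/n$. Suppose that it holds for $1/p<\kappa$, where $2/n\le\kappa\le1$. The Hardy–Littlewood–Sobolev and Hölder inequalities give the second bound for $1/p<\kappa+1/n$, $p\ge1$. The estimate
$$\|z(t)\|_p\lesssim\int_0^t(t-s)^{-1/2}\|F(s)\|_p\,ds$$
then gives the first bound for these $p$ when $p<n$. Larger $p$ are already covered. Finitely many steps complete the proof. ∎

### 3.2 Uniqueness of limiting flows

**Proposition 3.2.** *If $\tilde u$ is admissible with datum $\Theta u_C$, then $\Theta\in I_n$ and $\tilde u=U_\Theta$.*

**Proof.** Lower semicontinuity gives $\Theta\le1$. In Steps 1–3 we assume that $\Theta\in I_n$, and we take $u_1=U_\Theta$ and $u_2=\tilde u$.

**Step 1. Comparison.** Suppose first that $\Theta<b<1$. Apply Lemma 3.1 with some $p<n/2$, and use the asymptotics of $G_\Theta$. This gives $K$, independent of $t_0$, such that $\mathcal C_{\tilde u(t_0)}(r)\le b$ for $r\ge K\sqrt{t_0}$. Apply (2.3) from time $t_0$, and let $t_0\to0$ and $b\downarrow\Theta$. We find $[\tilde u(t)]\le\Theta$. For $\Theta=1$ this holds by admissibility.

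Proposition 2.3, applied from $t_0\to0$, now gives $\tilde u(t)\prec U_\Theta(t)$. Hence
$$D(r,t):=\int_{B_r}z(t)\ge0.\tag{3.1}$$
This settles the case $\Theta=0$, so assume $\Theta>0$.

**Step 2. A Riccati inequality.** Let $\theta=\theta_\Theta(\rho)$, and put
$$P=\frac{\theta(2-\theta)}{\rho\theta'},\qquad q_0=(n-2)(1-P).$$
By Lemma 2.1, $q_0$ is smooth and even, $q_0(0)=0$, and $q_0<n-2$. Equation (2.2) gives
$$\rho P'=2-2\theta-P\big(4-n-\theta-\tfrac12\rho^2+(n-2)P\big).$$
Equivalently,
$$\rho q_0'=q_0\big(q_0-n+\theta+\tfrac12\rho^2\big)+(n-2)\rho^2\big(W-\tfrac12\big).\tag{3.2}$$
Regard (3.2) as a linear equation for $q_0$. Since $W$ decreases, an integrating factor shows that $q_0>0$ wherever $\rho>0$ and $W>1/2$.

Fix $R\ge\sqrt{8n}$. Define a Lipschitz function $q$ that equals $(q_0)_+$ on $[0,R]$, is affine on $[R,R+1]$, and equals $n-2$ afterwards. Then $0\le q\le n-2$, and almost everywhere
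$$\mathcal R:=-\rho q'+q^2-nq+\theta(q+n-2)+\tfrac12\rho^2(q-n+1)\le0.\tag{3.3}$$
Indeed, $\mathcal R=-\rho^2/2$ where $q=q_0$ on $[0,R]$. On the rest of $[0,R]$ we have $q=0$ and $W\le1/2$. For $\rho\ge R$ we have $\mathcal R\le4(n-2)-\rho^2/2$.

**Step 3. A monotone quantity.** With $r=|x|$, set
$$g(r,t)=t^{-\frac{n-1}2}\,r\exp\Big(-\int_0^{r/\sqrt t}\frac{q(\rho)}\rho\,d\rho\Big),\qquad\nabla\phi=-g\,\frac xr.$$
The radial and tangential eigenvalues of $\mathcal H=D^2\phi-\frac12\Delta\phi\,\mathrm{Id}$ are
$$\frac g{2r}(n-2+q)\qquad\text{and}\qquad\frac g{2r}(n-2-q).\tag{3.4}$$
So $\mathcal H\ge0$, and $\mathcal H$ is positive definite for $r<R\sqrt t$.

We have $z=\nabla\cdot Y$ with $Y=-\int_0^te^{(t-s)\Delta}F(s)\,ds$. Lemma 3.1 gives $\|Y(t)\|_1\le Ct^{(n-1)/2}$. Since $\|g(t)\|_\infty\le Ct^{1-n/2}$, the quantity
$$J(t)=-\int\nabla\phi\cdot Y=\int_0^\infty gD\,dr$$
satisfies $0\le J(t)\le C\sqrt t$.

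Differentiate $J$ using $Y_t=\Delta Y-F$. This is legitimate because $Y,F\in L^1$, while $\nabla\phi$, $\partial_t\nabla\phi$ and $\Delta\nabla\phi$ are bounded. By (1.4),
$$\int\nabla\phi\cdot F=2\int\mathcal H(\nabla v_1,\nabla\psi)-\int\mathcal H(\nabla\psi,\nabla\psi).$$
No terms arise at infinity, since $|D^2\phi|+|\nabla v_1|\le C(t)\langle x\rangle^{-1}$ and $\nabla\psi\in L^p$ for all $p>n/(n-1)$.

Next, $\nabla v_1=-\theta x/r^2$ and $\int_{\partial B_r}\partial_r\psi=-D$. Therefore
$$
\begin{aligned}
J'+\int\mathcal H(\nabla\psi,\nabla\psi)&=\int_0^\infty\Big[g_t+\Big(g_r+\frac{n-1}rg\Big)_r+\frac{\theta(q+n-2)}{r^2}g\Big]D\,dr\\
&=\int_0^\infty\frac g{r^2}\,\mathcal R\,D\,dr\le0,
\end{aligned}\tag{3.5}
$$
by (3.1) and (3.3). Since $J\ge0$ and $J(0+)=0$, we get $J\equiv0$. Then $\nabla\psi=0$ for $r<R\sqrt t$. As $R$ is arbitrarily large, $\tilde u=U_\Theta$.

**Step 4. The case $\Theta=1$, $n\ge10$, is impossible.** Take $u_1=u_C$, which is a stationary mild solution. Now (3.1) follows from $[\tilde u]\le1$. Also $D>0$ for small $r$, because $\tilde u(t)$ is bounded.

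The induction of Lemma 3.1 works in weak Lebesgue spaces, using $\nabla v_1\in L^{n,\infty}$ and $\tilde u\in L^{n/2,\infty}$. It gives
$$\|z(t)\|_{L^{n/k,\infty}}+\|\nabla\psi(t)\|_{L^{n/(k-1),\infty}}\le Ct^{k/2-1},\qquad k=2,\dots,n-1.$$
Choose $\phi=\frac12|x|^{-2}$, so that $g=r^{-3}$ and $q\equiv4$. By interpolation,
$$0<J(t)=\int\phi z\le Ct^{n/2-2}.$$
The same bounds make $|x|^{-4}|z|$, $|x|^{-5}|\nabla\psi|$ and $|x|^{-4}|\nabla\psi|^2$ integrable. So the first equality in (3.5) holds with $\theta=2$, as one sees by cutting off $\phi$ at $0$ and at infinity. By (3.4), $\mathcal H\ge0$. Thus
$$J'\le(20-2n)\int_0^\infty r^{-5}D\,dr\le0,$$
which contradicts $J>0=J(0+)$. ∎

**Proposition 3.3.** *If $n\ge15$, two admissible solutions with the same datum coincide.*

**Proof.** By Lemma 3.1, $\|z(t)\|_2\to0$ as $t\to0$, and
$$\frac12\frac d{dt}\|z\|_2^2=-\|\nabla z\|_2^2+\frac12\int u_1z^2+\int u_2\nabla\psi\cdot\nabla z.$$
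Since $u_1\prec u_C$, the Hardy and Pólya–Szegő inequalities give
$$\int u_1z^2\le\frac8{n-2}\|\nabla z\|_2^2.$$
Riesz's inequality gives $|\partial_i\psi|\prec E_n*|\partial_iz|^*$. Squaring preserves $\prec$ when the right side is radially decreasing. Hence, by Rellich's inequality,
$$\|u_2\partial_i\psi\|_2\le\big\|u_C\,E_n*|\partial_iz|^*\big\|_2\le\frac{8(n-2)}{n(n-4)}\|\partial_iz\|_2.$$
For $n\ge15$ we have $\frac4{n-2}+\frac{8(n-2)}{n(n-4)}<1$. So $\|z\|_2$ is non-increasing, and $z=0$. ∎

### 3.3 Proofs of the convergence statements

**Proof of Theorem 1.2.** Proposition 2.3 places us in the setting of Sect. 3.1. If $u_{0,\lambda}$ converges as stated, then Proposition 3.2 or 3.3 shows that the limiting flow is unique. Hence $u_\lambda(\cdot,1)$ converges.

Conversely, suppose that $u_\lambda(\cdot,1)\to G$. Then every limiting flow equals $t^{-1}G(x/\sqrt t)$, and its limit as $t\to0$ is the only limit point of $u_{0,\lambda}$. ∎

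**Proof of the equivalences in Theorem 1.1.** The implication $3\Rightarrow2$ is immediate. The tail condition gives $u_{0,\lambda}\to\Theta u_C$ in $L^1_{\rm loc}$. So $2\Rightarrow1$ follows from Sect. 3.1 and Proposition 3.2.

Assume Statement 1. Lemma 2.5 gives $[u(T)]_\infty\le\Theta$. By Propositions 2.3 and 2.4 and the right-continuity in Lemma 2.1, Statement 2 holds and
$$\limsup_{\lambda\to\infty}\ \sup_{|E|=|B_r|}\int_Eu_\lambda(\cdot,1)\le\int_{B_r}G_\Theta\qquad\text{for all }r>0.\tag{3.6}$$
Proposition 3.2 gives $u_\lambda(\cdot,1)\to G_\Theta$ locally uniformly.

Suppose that the convergence is not uniform. The gradients are uniformly bounded. So, along a subsequence, $u_\lambda(\cdot,1)\ge c>0$ on balls $B'$ of fixed radius that move to infinity. Testing (3.6) with $E=B_R\cup B'$ gives $c\le\sup_{|x|\ge R}G_\Theta$, which is false for large $R$.

This proves Statement 3 for $p=\infty$. Interpolation with the $L^{n/2,\infty}$ bound gives the other exponents. ∎

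The two assertions about (H) are proved in Sect. 4.3.

## 4. Temporal decay of arbitrary global solutions

### 4.1 The Gaussian density

Set $\Phi_s=se^{s\Delta}u$ and $\mathcal E_s=se^{s\Delta}|\nabla v|^2$. We use the following kernel bounds freely:
$$
\begin{gathered}
\Gamma_s\le(s'/s)^{n/2}\Gamma_{s'}\quad(s\le s'),\qquad\Gamma_s(z)\lesssim\Gamma_{s'}(z)\quad(s\le s'\le|z|^2),\\
s^{k/2}|\nabla^k\Gamma_s(z)|\,e^{A|z|/\sqrt s}\lesssim_{k,A}\Gamma_{2s}(z')\quad(|z-z'|\le A\sqrt s).
\end{gathered}\tag{4.1}
$$

**Lemma 4.1.** *We have*
$$\partial_t\Phi_s\ge\partial_s\big(\Phi_s-\tfrac12\mathcal E_s\big)+\frac{\Phi_s^2-\Phi_s}s,\tag{4.2}$$
$$\Phi_s^2\le\tfrac n2\mathcal E_s,\qquad|\partial_t\Phi_s|\lesssim e^{2s\Delta}(u+|\nabla v|^2).\tag{4.3}$$
*For every ball $B$,*
$$\int_B\int_B\frac{u(x)u(y)}{|x-y|^{n-2}}\,dx\,dy\lesssim\int_{2B}|\nabla v|^2.\tag{4.4}$$

**Proof.** Use (1.4), $\Delta\Gamma_s=\partial_s\Gamma_s$, and $D^2\Gamma_s=\big(\frac{z\otimes z}{4s^2}-\frac{\mathrm{Id}}{2s}\big)\Gamma_s$. We obtain
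$$\partial_t\Phi_s=\partial_s\big(\Phi_s-\tfrac12\mathcal E_s\big)-\frac{\Phi_s}s+\frac1{4s}\int\big(z\cdot\nabla v(x+z)\big)^2\Gamma_s(z)\,dz.$$
Also $\Phi_s=-\frac12\int z\cdot\nabla v(x+z)\,\Gamma_s(z)\,dz$. Cauchy–Schwarz and (4.1) give (4.2) and (4.3).

For a cutoff $\chi$ between $B$ and $2B$, Sobolev's inequality gives
$$\int\chi u\varphi=\int\nabla v\cdot\nabla(\chi\varphi)\lesssim\|\nabla v\|_{L^2(2B)}\|\nabla\varphi\|_2.$$
Taking $\varphi=E_n*(\chi u)$ proves (4.4). ∎

### 4.2 A local energy estimate

**Proposition 4.2.** *Suppose that $T\le1$, $T<T_u$, and $\Phi_s\le\epsilon$ on $\mathbb R^n\times[0,T]$ for all $s\ge1$. Then, uniformly in $u$, $T$ and $x_0$,*
$$\int_0^T\int_{B_1(x_0)}|\nabla v|^2=o(\epsilon)\qquad\text{as }\epsilon\to0.$$

**Proof.** By starting at a positive time, we may assume that all derivatives are bounded. The symbol $\iint$ denotes integration over $\mathbb R^n\times[0,T]$. Every $o(1)$ depends only on $n$ and $\epsilon$. Put
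$$\zeta=e^{-\langle x-x_0\rangle},\qquad\Lambda=\epsilon^{-\frac1{2n}},\qquad V=\int_0^1\Phi_s\frac{ds}s,\qquad\ell=\log(1+u/\Lambda),$$
$$X=\iint\zeta uV,\qquad Z=X+\epsilon.$$
Then $\int\zeta u\lesssim\epsilon$. Since $\Phi_s\le\epsilon s^{1-n/2}$ for $s\le1$,
$$\sup_{s\ge\Lambda^{-3}}\Phi_s+\int_{\Lambda^{-3}}^1\Phi_s\frac{ds}s\lesssim\epsilon^{1/4}.\tag{4.5}$$
We shall prove that $X=o(Z)$.

**Step 1. Energy and entropy.** We claim that
$$\iint\zeta|\nabla v|^2\le X+o(Z),\qquad\iint\zeta u\ell\le X+o(Z).\tag{4.6}$$
We have $|\nabla v-\nabla V|\lesssim\epsilon$ and $-\Delta V=u-e^\Delta u$. Hence $\int\zeta|\nabla V|^2\le\int\zeta uV+C\int\zeta V^2$. By (4.1) and (4.5),
$$\int\zeta V^2\lesssim\int\zeta u\int_0^4\Phi_s\,ds\lesssim\int\zeta u\,(V/\Lambda+\epsilon^{1/4}).$$
This proves the first bound. For the second, note that
$$\ell_t-\Delta\ell\ge|\nabla\ell|^2-\nabla\ell\cdot\nabla v\ge\nabla\ell\cdot\nabla v-|\nabla v|^2,$$
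$$\int\zeta\nabla\ell\cdot\nabla v=\int\zeta u\ell-\int\ell\nabla\zeta\cdot\nabla v.$$
Integrate against $\zeta$, and use $\ell\le u/\Lambda$ and $\ell^2\le u/\Lambda$.

**Step 2. Concentration at the final time.** For $0\le r\le1$ define
$$H_r(x)=\int\frac{u(y,T)\,e^{-\langle x-y\rangle}}{(r^2+|x-y|^2)^{(n-5/2)/2}}\,dy,\qquad h=\min\{1,H_0\}.$$
We claim that
$$\iint\zeta h\,(uV+|\nabla v|^2)=o(Z).\tag{4.7}$$

Let $\eta=1/|\log\epsilon|$. Let $\mathcal A$ be the set of $x$ such that $\int_{B_r(x)}u(T)\ge\eta r^{n-9/4}$ for some $r\in(0,1]$. Outside $\mathcal A$ we have $h\lesssim\eta+\epsilon$, so it suffices to consider $\mathcal A$.

For $x\in\mathcal A$ take the largest such $r$. It is at most a positive power of $\epsilon$. By maximality, $\Phi_s(x,T)\lesssim s^{-1/8}$ for $r^2\le s\le1$. Integrate (4.2) in time and over the scales $[s,1]$, using $\Phi\le\mathcal E/4+n/2$. This gives
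$$\int_0^T\mathcal E_s(x)\,dt\lesssim\log(e/s)+\int_0^T\mathcal E_1(x)\,dt,\qquad r^2\le s\le1.\tag{4.8}$$

By Vitali's lemma, there are disjoint balls $B^i=B_{r_i}(x_i)$ of this type such that the balls $5B^i$ cover $\mathcal A$. On $5B^i$, estimate the part of $V$ generated by $10B^i$ with (4.4), and the rest with (4.1):
$$\int_{5B^i}(uV+|\nabla v|^2)\lesssim r_i^{n-2}\Big(\mathcal E_{r_i^2}+\Phi_{r_i^2}\int_{r_i^2}^4\Phi_s\frac{ds}s\Big)(x_i).$$
By (4.3) and (4.8), the contribution of $\mathcal A$ to (4.7) is at most
$$C\sum_i\zeta(x_i)r_i^{n-2}|\log r_i|^2\Big(1+\int_0^T\mathcal E_1(x_i)\,dt\Big)\le o(1)\int\zeta u(T)\Big(1+\int_0^T\mathcal E_2\,dt\Big).$$
Here we used $r_i^{n-2}\le\eta^{-1}r_i^{1/4}\int_{B^i}u(T)$. Moving the heat kernel onto $u(T)$ shows that the last expression is $o(Z)$. This proves (4.7).

Now put $c=1/(4n)$ and define
$$\zeta_s=\zeta/(1+H_{s^{1/2-c}})\quad(0\le s\le1),\qquad\zeta_s=\zeta_1\quad(s\ge1).$$
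The form of the kernel gives, for $s\le1$ and $k=1,2$,
$$s^{k/2}|\nabla^k\zeta_s|\lesssim s^c\zeta_s,\qquad0\le s\partial_s\zeta_s\lesssim\zeta h,\qquad0\le\zeta-\zeta_s\le\zeta h.\tag{4.9}$$
Moreover, $\Phi_s(T)\lesssim s^{1-n/2}r^{n-5/2}H_r$ for $\sqrt s\le r\le1$. Hence $\zeta_s\Phi_s(T)\lesssim s^{-1/2}\zeta$. With (4.5), this yields
$$\int_0^1\zeta_s\Phi_s(T)\,ds\le o(1)\zeta.\tag{4.10}$$

**Step 3. An interaction inequality.** Let $f_s(x,t)\in[0,1]$ be non-decreasing in $s$ and Lipschitz in $\log s$. Suppose that
$$\sqrt s\,|\nabla f_s|+s|\nabla^2f_s|+s|\partial_tf_s|\le\gamma_s\le1.\tag{4.11}$$
We claim that
$$\iint u\int_0^1\zeta_s\Big(s\partial_sf_s\,\mathcal E_s+2f_s(\Phi_s^2-\Phi_s)\Big)\frac{ds}s\lesssim\Big(\sup s\partial_sf_s+\int_0^1\gamma_s\frac{ds}s+o(1)\Big)Z.\tag{4.12}$$

Put $\omega_s=f_s\zeta_s$ and $K_s=\omega_s\Phi_s-se^{s\Delta}(\omega_su)$. Then
$$\frac d{dt}\int\omega_su\Phi_s=2\int\omega_su\,\partial_t\Phi_s+\int u\Phi_s\,\partial_t\omega_s+\int K_s\,\partial_tu.\tag{4.13}$$
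The kernel of $K_s$ contains the factor $\omega_s(x)-\omega_s(y)$. So (4.1), (4.9) and (4.11) imply
$$|K_s|+s|\nabla^2K_s|\lesssim(\gamma_s+s^c)\zeta_s\Phi_{2s}.\tag{4.14}$$
Let $A(s)=\iint\zeta_su(\Phi_s+\mathcal E_s)$. By (1.4), the time integral of the last two terms of (4.13) is $O\big((\gamma_s+s^c)A(4s)/s\big)$.

Insert (4.2) in (4.13), integrate in $t$ and $s$, and integrate by parts in $s$. The resulting terms are handled as follows.

- The term at $t=0$ has a favourable sign, and the term at $t=T$ is $o(\epsilon)$ by (4.10).
- The terms at $s=0$ vanish, because $u$ and $\nabla v$ are bounded.
- The unfavourable term at $s=1$ is at most $\iint\zeta u\mathcal E_1\lesssim\epsilon Z$.
- The term $f_s\partial_s\zeta_s\,\mathcal E_s$ has a favourable sign. The term $f_s\partial_s\zeta_s\,\Phi_s$ contributes $o(Z)$ by (4.7) and (4.9).
- The term $\zeta_s\partial_sf_s\,\Phi_s$ contributes at most $2X\sup s\partial_sf_s$.

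Thus the left side of (4.12) is at most
$$2X\sup s\partial_sf_s+o(Z)+C\int_0^1(\gamma_s+s^c)A(4s)\frac{ds}s.$$

Let $A^*=\sup_{s\le4}A(s)$, which is finite. By (4.5), $A(s)\lesssim\epsilon^{1/4}Z$ on $[\Lambda^{-3},4]$. Hence $\int_0^1s^cA(4s)\,ds/s=o(Z+A^*)$.

Choose $f_s=\min\{1,\log_+(s/s_0)\}$ with $s_0\le1/e$. We obtain
$$A(s_0)\lesssim\int_{s_0}^{es_0}A(s)\frac{ds}s\lesssim Z+o(A^*).$$
So $A^*\lesssim Z$, and (4.12) follows.

**Step 4. Concentrated mass has density close to 1.** Apply (4.12) with $f\equiv1$. Combining it with (4.6), (4.7) and (4.9) gives
$$\iint\zeta_0u\Big(\int_0^1(\Phi_s^2-2\Phi_s)\frac{ds}s+\ell\Big)\le o(Z).\tag{4.15}$$
Let $\mathcal M=\sup_{s\le1}e^{s\Delta}u$ and $\Omega=\{\mathcal M>\Lambda^2\}$. Outside $\Omega$, (4.5) and $\Phi_s\le s\mathcal M$ give $V=o(1)$. On $\Omega$ put
$$N=\log\mathcal M,\qquad Q=\int_{1/\mathcal M}^1(\Phi_s-1)^2\frac{ds}s\ge(2-o(1))\log\Lambda.$$
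The scales below $1/\mathcal M$ contribute at most $1$ to $V$. Hence on $\Omega$ the bracket in (4.15) is at least
$$Q-2-\log\Lambda-\log(\mathcal M/u)\ge\tfrac14Q-\Lambda^{-1/4}\mathcal M/u.$$
The weak maximal inequality reads
$$\int_{\{\mathcal M>k\}}\zeta\lesssim k^{-1}\int_{\{u>k/2\}}\zeta u.$$
Integrating it over $k\ge\Lambda^2$ gives $\iint_\Omega\zeta\mathcal M\lesssim\iint\zeta u\ell\lesssim Z$. We conclude that
$$\iint_\Omega\zeta_0uQ=o(Z).\tag{4.16}$$

On $\Omega$ we have $\int_0^1(\Phi_s-\Phi_s^2)_+\,ds/s\le1+\sqrt{QV}$ and $V\le1+2N+Q$. So (4.7) and (4.16) imply
$$\iint\zeta u\int_0^1(\Phi_s-\Phi_s^2)_+\frac{ds}s=o(Z),\tag{4.17}$$
$$X\le3\iint_{\Omega'}\zeta uN+o(Z),\qquad\text{where }\Omega'=\Omega\cap\{Q\le10^{-4}N\}.\tag{4.18}$$

**Step 5. A stopping construction.** Put $s_j=e^{-j^2}$, $i_0=\lfloor(\log\Lambda)^{1/4}\rfloor$ and $d\nu=\zeta|\nabla v|^2dx\,dt$. For $i\ge i_0$, let $\bar\Phi_i$ be the average of $\Phi_s$ with respect to $ds/s$ over the block $J_i=[s_{4i+2},s_{4i+1}]$. This block has measure $8i+3$.

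With a large constant $C_0(n)$, to be fixed in Step 6, define
$$\xi_i(x,t)=\inf_{\mathbb R^n\times[0,T]}\Big(\min\{1,C_0\bar\Phi_i(x',t')\}+\frac{|x-x'|}{\sqrt{s_{4i+3}}}+\frac{|t-t'|}{s_{4i+3}}\Big),$$
where the infimum is over $(x',t')$.

Take a smooth partition of unity of space-time at the parabolic scale $\sqrt{s_{4i}}\times s_{4i}$. Let $p_i$ be the sum of those members $\varphi$ for which $\int\varphi(\xi_i-\frac14)\,d\nu\ge0$. Define
$$F_i=\prod_{j=i_0}^i(1-p_j),\qquad P_i=\prod_{j=i_0}^i\big(\tfrac34+\xi_j\big),$$
with empty products equal to $1$.

On the support of a member of the $i$th partition, $F_{i-1}$ and $F_{i-1}P_{i-1}$ oscillate by at most $Ci2^ie^{-4i}\lesssim e^{-i}$. The choice of $p_i$ therefore gives
$$\tfrac14\int F_{i-1}p_i\,d\nu\le\int F_{i-1}p_i\xi_i\,d\nu+Ce^{-i}Z,\tag{4.19}$$
$$\int F_{i-1}P_{i-1}(1-p_i)\big(\xi_i-\tfrac14\big)\,d\nu\le Ce^{-i}Z.$$
The second inequality yields, by induction,
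$$\int F_iP_i\,d\nu\lesssim Z.\tag{4.20}$$

Let $f_s=1$ above $J_{i_0}$. On $J_i$, interpolate linearly in $\log s$ from $F_i$ at the lower end to $F_{i-1}$ at the upper end. Keep $f_s$ constant in $s$ between blocks. Then $s\partial_sf_s=F_{i-1}p_i/(8i+3)$ on $J_i$. Condition (4.11) holds with $\gamma_s=C\sqrt{s/s_{4i}}$ on $[s_{4i+5},s_{4i+1}]$, and with $\gamma_s=0$ above $J_{i_0}$.

By (4.12) and (4.17),
$$\iint u\int_0^1\zeta_s\,\partial_sf_s\,\mathcal E_s\,ds=o(Z).$$
Move the heat kernel from $|\nabla v|^2$ onto $u$. The error is controlled by (4.14), with $F_{i-1}p_i$ in place of $f_s$, and by $A^*\lesssim Z$. This gives
$$\sum_i\iint\zeta_0F_{i-1}p_i\bar\Phi_i|\nabla v|^2=o(Z).$$
Now $\xi_i\le\min\{1,C_0\bar\Phi_i\}$ and $\sum_iF_{i-1}p_i=1-F_\infty\le1$. So (4.7) and (4.19) imply $\int(1-F_\infty)\,d\nu=o(Z)$.

By (4.20), the relatively open set $\mathcal B=\bigcup_{k\ge i_0}\{P_k>k^2\}$ therefore satisfies
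$$\nu(\mathcal B)\le\int(1-F_\infty)\,d\nu+\sum_{k\ge i_0}k^{-2}\int F_kP_k\,d\nu=o(Z).\tag{4.21}$$

**Step 6. Estimate of $\Omega'$.** Let $(y,t)\in\Omega'$ and $k=\lfloor\sqrt N/8\rfloor$. For small $\epsilon$ we have $k\ge10i_0$, $N\le65k^2$ and $s_{4k+3}\ge e^{-N/3}$.

Call a scale $s\in[e^{-N},1]$ *regular* if $|\Phi_s(y,t)-1|\le\frac12$. The other scales have $ds/s$-measure at most $4\cdot10^{-4}N$. Call an index $i\in[k/10,k]$ *typical* if at least half of $J_i$ is regular. There are at least $3k/4$ typical indices.

Let $\Sigma_i$ be the set of $(y,t)\in\Omega'$ for which $i$ is typical, but $\xi_i(x,t)<1$ for some $x$ with $|x-y|\le\sqrt{s_{4k+3}}$. At such a point there is $(x',t')$ with
$$|x'-y|\le2\sqrt{s_{4i+3}},\qquad|t'-t|\le s_{4i+3},\qquad\bar\Phi_i(x',t')<1/C_0.$$
Let $J'$ be the set of regular $s$ with $s,2s\in J_i$. Then $\int_{J'}\Phi_s(y,t)\,ds/s\ge(8i+3)/6$. On the other hand, $\Phi_s(y,t')\lesssim\Phi_{2s}(x',t')$. We fix $C_0$ so large that the same integral at time $t'$ is at most $(8i+3)/12$. By (4.3),
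$$1\lesssim\int_{J_i}\mathbf 1_{\{\Phi_s(y,t)\le2\}}\int_{|\tau-t|\le s_{4i+3}}e^{2s\Delta}(u+|\nabla v|^2)(y,\tau)\,d\tau\,\frac{ds}s,$$
where $\tau$ is restricted to $[0,T]$.

The function $u\mathbf 1_{\{\Phi_s\le2\}}$ has mass $O(s^{n/2-1})$ in each ball of radius $\sqrt s$. So its image under $e^{4s\Delta}$ is $O(1/s)$. Integrating the last display against $\zeta u$ gives
$$\iint_{\Sigma_i}\zeta u\lesssim\frac{s_{4i+3}}{s_{4i+2}}Z\le e^{-8i}Z.$$
Since $N\lesssim i^2$ on $\Sigma_i$, the sets $\Sigma_i$ together contribute $o(Z)$ to (4.18).

Consider a remaining point $(y,t)$ of $\Omega'$. On the ball $|x-y|\le e^{-N/6}$ we have
$$P_k(x,t)\ge(7/4)^{3k/4}(3/4)^{k/4}>k^2.$$
Let $\mathcal B_t$ be the time slice of $\mathcal B$, and put $d(y)=\min\{1,\operatorname{dist}(y,\mathcal B_t^c)\}$. Then $d(y)\ge e^{-N/6}$.

Choose a regular scale $s'\in[e^{-3N/5},e^{-N/2}]$. By (4.1),
$$\frac N6\le\int_0^{s'}\Phi_s(y)\frac{ds}s\lesssim\Phi_{s'}(y)+\int_{|x-y|<\sqrt{s'}}\frac{u(x)\,dx}{|x-y|^{n-2}}.$$
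Since $\Phi_{s'}(y)\le2$ and $N$ is large,
$$N\lesssim\int_{|x-y|<d(y)/100}\frac{u(x)\,dx}{|x-y|^{n-2}}.$$
Apply (4.4) to the balls $B_{d(w)/10}(w)$, multiply by $\zeta(w)d(w)^{-n}$, and integrate over $w\in\mathcal B_t$. Because $d$ is 1-Lipschitz, we get
$$\int_{\mathcal B_t}\zeta u(y)\int_{|x-y|<d(y)/100}\frac{u(x)\,dx}{|x-y|^{n-2}}\,dy\lesssim\int_{\mathcal B_t}\zeta|\nabla v|^2.$$
Thus the remaining points contribute at most $C\nu(\mathcal B)=o(Z)$ to (4.18).

We have shown that $X=o(X+\epsilon)$. Since $X$ is finite, $X=o(\epsilon)$, and (4.6) finishes the proof. ∎

### 4.3 Proof of Theorem 1.3 and completion of Theorem 1.1

**Proof of Theorem 1.3.** Suppose that $\Phi_s\le4\epsilon$ for all $s\ge b$ on an interval $[t_0,t]$ of length at most $b$. Write Duhamel's formula in the double-divergence form given by (1.4), and apply Proposition 4.2 after rescaling. If $\epsilon_0$ is small, we obtain
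$$\Phi_s(t)\le\frac s{s+t-t_0}\Phi_{s+t-t_0}(t_0)+\epsilon,\qquad b/2\le s\le b.\tag{4.22}$$

The function $t\mapsto\sup_{s\ge a}\|\Phi_s(t)\|_\infty$ is continuous, because
$$|\partial_t\Phi_s|\lesssim\big(s^{-1}+s^{-1/2}\|\nabla v\|_\infty\big)\|u\|_*.$$
While this function is at most $4\epsilon$, (4.22) with $b=s$ and $t_0=(t-s)_+$ bounds it by $3\epsilon$. Hence it is at most $4\epsilon$ on all of $[0,T_u)$.

Next take $b=a$ and $t_0=t-a$ in (4.22). This extends the bound $4\epsilon$ to $s\ge a/2$ for $t\ge a$. Repeating with $b=a/2,a/4,\dots$ gives
$$\|u(t)\|_*\le4\epsilon\qquad\text{for }2a\le t<T_u.$$

If $T_u>2a$, set $m(t)=\sup_{2a\le\tau\le t}(\tau-2a)\|u(\tau)\|_\infty$. Duhamel's formula from the time $(2a+\tau)/2$ and (1.3) give
$$m\le8\epsilon+C\sqrt\epsilon\,m^{3/2}.$$
Since $m$ is continuous and $m(2a)=0$, we get $m\le16\epsilon$ when $\epsilon_0$ is small. The solution is therefore global. ∎

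**Proof of the assertions about (H) in Theorem 1.1.** Let $u$ be global with tail $\Theta<1$, and let $K^2>2n$. By Lemma 2.5, as $t\to\infty$,
$$\sup_{r\ge K\sqrt t}\mathcal C_{u(t)}(r)\le\frac{\Theta+o(1)}{1-2n/K^2}.\tag{4.23}$$

Suppose that Statement 3 holds. The convergence proved in Sect. 3.3, applied to the datum $\min\{1,\Theta u_C\}$, shows that $[G_\Theta]\le\Theta$. Hence $\mathcal C_{u(t)}(r)\le\Theta+o(1)$ for $r\le K\sqrt t$. Taking $K$ large in (4.23) proves (H).

Finally, let $\Theta\le\Theta_0:=\min\{\epsilon_0/2,1/100\}$. By (1.2), Theorem 1.3 applies with $\epsilon=2\Theta_0$ and some $a$. Take $K^2=4n$. For $r\le K\sqrt t$ we have
$$\mathcal C_{u(t)}(r)\le2t\|u(t)\|_\infty\le64\Theta_0+o(1).$$
Together with (4.23), this gives $[u(t)]<1$ for large $t$. ∎
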